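\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\p}{\partial}

\begin{document}

\title{Counting noncontractible closed orbits in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Closed orbits on the torus}

Let $\T^n=\R^n/\Z^n$ and write the points of $T^*\T^n$ as pairs $(q,p)$. Put $U^*\T^n=\{|p|<1\}$ and $Z=\{p=0\}$. A smooth compactly supported function $H$ on $[0,1]\times U^*\T^n$ determines the equations
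$$
\dot q=\p_pH_t(q,p),\qquad \dot p=-\p_qH_t(q,p).
$$
By a {\bf closed orbit} we mean a solution $x=(q,p)$ on $[0,1]$ with $x(1)=x(0)$. It represents a homotopy class $e\in\Z^n$ and has {\bf action}
$$
\Aa_H(x)=\int_0^1\big(H_t(x)-p(\dot q)\big)\,dt .
$$
It is {\bf nondegenerate} if $1$ is not an eigenvalue of the linearized time-one map at $x(0)$. Biran, Polterovich and Salamon \cite[Theorem~B]{BPS} discovered that the inequality $H\ge c\ge|e|$ on $[0,1]\times Z$ forces a closed orbit in the class $e$ with action at least $c$. In this paper we find exactly how many orbits are forced. We also show that any closed exact Lagrangian submanifold can take the place of $Z$, with no loss in the constant.

The answer can be guessed from an example. Let $H=f(|p|)$, where $f$ decreases from $f(0)>|e|$ to $0$. The function $f(r)+r|e|$ has a local maximum with value above $f(0)$ and a local minimum with value below $|e|$. Each of them yields an $n$-torus of closed orbits in the class $e$, with that value as action. One expects each torus to leave at least $n+1$ orbits after a small perturbation. It turns out that no smallness is needed.

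\medskip
\noindent{\bf Theorem~A.}
{\it Let $L\subset U^*\T^n$ be a closed exact Lagrangian submanifold, let $H\in C^\infty_0([0,1]\times U^*\T^n)$, and let $e\in\Z^n$ satisfy
$$
0<|e|\le c:=\int_0^1\min_LH_t\,dt .
$$
Then $H$ has at least $2n+2$ closed orbits in the class $e$. If there are only finitely many, then at least $n+1$ of them have action $\ge c$ and at least $n+1$ have action $<|e|$. If they are all nondegenerate, there are at least $2^{n+1}$.}

\subsection{Other manifolds}\label{sec:other}

Let $N$ be a closed connected $n$-manifold and let $Z\subset T^*N$ be the zero section. A {\bf Finsler metric} will mean a continuous function $\|\cdot\|$ on $TN$ which, on each fibre, is convex, positively homogeneous, and positive away from the origin. Put
$$
\|p\|^*=\max_{\|v\|=1}\big(-p(v)\big),\qquad U^*N=\{\|p\|^*<1\}.
$$
The minus sign matters only for irreversible metrics. For a free homotopy class $\alpha$ of loops in $N$, let $\ell_\alpha$ be the infimum of the lengths of its representatives.

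\medskip
\noindent{\bf Theorem~B (Four orbits).}
{\it Let $N$ be a closed connected Finsler manifold, $\alpha$ a nontrivial free homotopy class, and $L\subset U^*N$ a closed exact Lagrangian submanifold. If $H\in C^\infty_0([0,1]\times U^*N)$ satisfies
$$
\ell_\alpha\le c:=\int_0^1\min_LH_t\,dt,
$$
then $H$ has at least four closed orbits in the class $\alpha$, and one of them has action $\ge c$.}

\medskip
\noindent
Both results follow from Theorem~\ref{T:main} below, which bounds the number of orbits by twice a Lusternik--Schnirelmann invariant of the space of short loops. The threshold and the numbers of orbits are {\it sharp}.

\medskip
\noindent{\bf Theorem~C.}
{\it Let $N$ be Riemannian, let $\alpha$ and $L$ be as in Theorem~B, and let $c>0$. In each of the following cases there is an $H\in C^\infty_0([0,1]\times U^*N)$ with $H\ge c$ on $[0,1]\times L$ which has, in the class $\alpha$,
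\begin{enumerate}
\item[(i)] no closed orbit, if $c<\ell_\alpha$;
\item[(ii)] exactly $2n+2$ closed orbits, if $N=\T^n$ is the standard flat torus;
\item[(iii)] exactly $2^{n+1}$ closed orbits, all nondegenerate, for the same torus;
\item[(iv)] exactly four closed orbits, if $N$ is negatively curved.
\end{enumerate}}

\noindent
There is another way to generalize the theorem of \cite{BPS}, proposed by Kawasaki \cite{K}. One multiplies the phase space by a closed symplectic manifold $M$, and $Z$ by a rigid subset of $M$. We obtain the optimal threshold when this subset is heavy in the sense of Entov and Polterovich (see Section~\ref{sec:heavy}).

\medskip
\noindent{\bf Theorem~D.}
{\it Let $A$ be a heavy subset of a closed connected monotone symplectic manifold $M$. Let $\Omega\subset\R^n$ be a bounded connected open set containing $0$, let $0\ne e\in\Z^n$, and put $R=\sup_{p\in\Omega}(-e\cdot p)$. Every $H\in C_0^\infty([0,1]\times M\times\T^n\times\Omega)$ with $H\ge R$ on $[0,1]\times A\times Z$ has a closed orbit in the class $(0,e)$. No smaller constant has this property.}

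\medskip

The proof of Theorems~A and~B takes place in finite dimensions. We discretize the action functional and study it together with a second function, which is bent downwards for large momenta. The bent function sees the topology of short loops, and this produces the orbits of large action. The original function has zero total cohomology, because $\alpha$ is nontrivial. So the orbits of large action must be cancelled by orbits of small action, and the cancellation respects cup products. This is the source of the factor two. For $L=Z$ the argument uses only classical critical point theory. For general $L$ we quote one deep fact, the existence of spectral invariants for pairs of exact Lagrangians. It gives our estimate up to an error depending on $L$, and we then remove the error by a comparison argument near $L$.

The subject goes back to Gatien and Lalonde \cite{GL}. The existence theorem of \cite{BPS} covers tori and negatively curved manifolds. It was extended to all Riemannian manifolds by Weber \cite{W}, to conical domains in $T^*\T^n$ by Xue \cite{X}, and to all Finsler manifolds by Gong and Xue \cite{GX}. For Liouville domains relative to their skeleta see Benedetti and Kang \cite{BK}. The theorems of \cite{BPS,W,GX} provide one orbit and concern the zero section. For $L=Z$ and {\it nondegenerate} orbits, Betti number bounds such as $2^{n+1}$ can be extracted from the Floer homology computations in those papers. What is new in Theorems~A and~B is the count without nondegeneracy and the freedom in the choice of $L$. The latter cannot be reduced to $L=Z$ by the nearby Lagrangian conjecture, to which a counterexample has been announced \cite{OA}. Cup-length bounds under twist conditions at the boundary, which compactly supported systems do not satisfy, are due to Conley and Zehnder \cite{CZ} and Gol\'e \cite{Go}.

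For $\Omega=\prod(-R_i,R_i)$, Theorem~D proves Kawasaki's conjecture \cite[Conjecture~1.3]{K} for heavy subsets of monotone manifolds. The full conjecture concerns all stably nondisplaceable sets, and we do not settle it. Kawasaki obtained the threshold $2R$ plus a constant depending on $M$ and $n$. Special cases of the conjecture were proved in \cite{KO} and \cite{GX}.

Several of our tools are borrowed. The discretization belongs to the broken geodesic method of Chaperon \cite{Ch} and Laudenbach--Sikorav \cite{LS}, in a form close to those of Viterbo \cite{V2} and Kragh \cite{Kr}. Linking with the zero section is due to Hofer and Viterbo \cite{HV}. Comparison with radial Hamiltonians is the method of \cite{BPS,W}, and our use of it near $L$ is modelled on Viterbo's transfer map \cite{V2}.

\section{Multiplicity and the relative capacity}

Here we formulate the general counting theorem and derive Theorems~A and~B from it. Its proof occupies Sections~\ref{sec:discrete} and~\ref{sec:count}. We also prove Theorems~C and~D, which do not depend on it.

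\subsection{The main result}

Fix a field $\K$. Let $\Lambda_\alpha\subset C^0(S^1,N)$ be the component of the loops in the class $\alpha$. A {\bf $\mu$-short family} is a continuous map $\gamma$ from a nonempty compact polyhedron $P$ to $C^1(S^1,N)$ whose loops lie in $\Lambda_\alpha$ and have length less than $\mu$.

Let $\ell\ge\ell_\alpha$. Define $\cl(\alpha,\ell)$ as the supremum of the integers $k\ge0$ with the following property. For every $\mu>\ell$ there are a $\mu$-short family $\gamma$ and cohomology classes $u_1,\dots,u_k$ of positive degree on $\Lambda_\alpha$, each with coefficients in some local system of $\K$-vector spaces, such that
$$
\gamma^*(u_1\cup\dots\cup u_k)\ne0 .
$$
Define $\rk(\alpha,\ell)$ as the supremum of the integers $k$ such that, for every $\mu>\ell$, some $\mu$-short family induces a map $H^*(\Lambda_\alpha;\K)\to H^*(P;\K)$ of rank at least $k$.

\begin{thm}\label{T:main}
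Let $\alpha$ be nontrivial and $\ell_\alpha\le\ell\le c$. Let $L\subset U^*N$ be a closed exact Lagrangian submanifold, and let $H\in C_0^\infty([0,1]\times U^*N)$ satisfy $\int_0^1\min_LH_t\,dt\ge c$. Then the closed orbits of $H$ in the class $\alpha$ have the following properties.

\smallskip\noindent{\bf (i)} There are at least $2\cl(\alpha,\ell)+2$ of them, and one has action $\ge c$.

\smallskip\noindent{\bf (ii)} If there are finitely many, their actions take at least $\cl(\alpha,\ell)+1$ distinct values in each of the intervals $(-\infty,\ell)$ and $[c,\infty)$.

\smallskip\noindent{\bf (iii)} If they are all nondegenerate, at least $\rk(\alpha,\ell)$ of them have action in each of these intervals.
\end{thm}

\begin{proof}[Proof of Theorem~A]
The loops $t\mapsto q+te$, $q\in\T^n$, have length $|e|$. The composition of this family with evaluation at $t=0$ is the identity of $\T^n$. Hence $\cl(e,|e|)\ge n$ and $\rk(e,|e|)\ge2^n$. Apply Theorem~\ref{T:main} with $\ell=|e|$.
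\end{proof}

\begin{proof}[Proof of Theorem~B]
It suffices to find a field for which $\cl(\alpha,\ell_\alpha)\ge1$. Given $\mu>\ell_\alpha$, choose a $C^1$ loop $\gamma_0$ of length less than $\mu$ in the class $\alpha$. The loops $\gamma_0(s+\cdot)$, $s\in S^1$, form a $\mu$-short family whose composition with evaluation at $0$ is $\gamma_0$. So we need a class $u$ of degree one on $N$ with $\gamma_0^*u\ne0$.

Let $g\ne1$ be the class of $\gamma_0$ in $\pi=\pi_1(N,\gamma_0(0))$. If $g$ has finite order $d$, let $\K$ have characteristic dividing $d$. Otherwise let $\K=\Z_2$. Let $I\subset\K[\pi]$ be the augmentation ideal. The cocycle $x\mapsto x-1$ defines the Berstein class $u\in H^1(N;I)$ (cf.~\cite{Be}), and $\gamma_0^*u$ is the class of $g-1$ in $H^1(S^1;I)=I/(g-1)I$. Suppose that $g-1=(g-1)y$ with $y\in I$. Then $1-y$ has augmentation $1$ and is fixed under left multiplication by $g$. But such a fixed element is zero if $g$ has infinite order. If $g$ has order $d$, its augmentation is a multiple of $d$, hence zero in $\K$. This contradiction shows that $\gamma_0^*u\ne0$.
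\end{proof}

\begin{ex}
Let $N=\mathrm{SO}(3)$ with any Finsler metric, and let $\alpha$ be the nontrivial class. Then $\Lambda_\alpha\simeq\mathrm{SO}(3)\times\Omega S^3$, and the rational cohomology of $\Omega S^3$ is a polynomial ring. Every homology class is carried by a compact family of $C^1$ loops, so $\cl(\alpha,c)\to\infty$ as $c\to\infty$. Thus the number of orbits forced in this single class tends to infinity with $c$. By Theorem~C this does not happen on the torus.
\end{ex}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~C]
Scaling the fibres moves $L$, through exact Lagrangian submanifolds of $U^*N$, into any given neighbourhood of $Z$. Such an isotopy is induced by a compactly supported Hamiltonian isotopy of $U^*N$. Conjugation by it preserves the homotopy classes, actions and nondegeneracy of closed orbits. It is therefore enough to find examples with $H\ge c$ near $Z$.

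We start from $H^0=f(|p|)$, where $f$ is nonincreasing, constant near $0$, and zero near $1$. Its closed orbits in the class $\alpha$ on the level $|p|=r$ correspond to the closed geodesics of length $-f'(r)$ in that class. Their action is $f(r)-rf'(r)$. For (i), choose $f(0)=c$ and $f'>-\ell_\alpha$. In the other cases choose $f(0)\ge c$, in such a way that $f'=-\ell_\alpha$ at exactly two points and $f''\ne0$ at both.

On the torus, with $\alpha=e$, the equation $\nabla H^0(p)=e$ has exactly two solutions $p_1,p_2$, and the Hessian of $H^0$ is invertible at both. Let $\chi(p)$ be a cutoff function supported near $p_1,p_2$ and equal to $1$ near them. Let $g$ be a function on $\T^n$, and let $\psi_t$ be the flow of $\eps\chi(p)g(q)$. If $h^0_t$ denotes the flow of $H^0$, then $h_t=h^0_t\psi_t$ is generated by a Hamiltonian equal to $H^0$ near $Z$. For small $\eps$, every fixed point of $h_1$ in the class $e$ has $p$ close to $p_1$ or $p_2$. In that region the lift of $h_1$ is
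$$
(q,p)\mapsto\big(q+\nabla H^0(p'),\,p'\big),\qquad p'=p-\eps\nabla g(q).
$$
So these fixed points are the pairs $(q,p_i)$ with $\nabla g(q)=0$, and they are nondegenerate if $g$ is Morse. The torus carries a function with $n+1$ critical points (see \cite{Ta}) and a Morse function with $2^n$ critical points. This proves (ii) and (iii).

In negative curvature, the closed orbits of $H^0$ in the class $\alpha$ form two Morse--Bott circles \cite[Lemma~5.3.2]{BPS}. By \cite[Section~2]{CFHW}, an arbitrarily small time-dependent perturbation supported near such a circle replaces it by exactly two orbits. By compactness, no other orbits in the class $\alpha$ appear. This proves (iv).
\end{proof}

The relative capacity $C(U^*N,L;\alpha,a)$ of \cite{BPS} is the infimum of the numbers $c>0$ such that every compactly supported time-periodic Hamiltonian which is at least $c$ on $L$ has a closed orbit in the class $\alpha$ with action $\ge a$.

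\begin{cor}
If $N$ is Riemannian and $\alpha$ is nontrivial, then
$$
C(U^*N,L;\alpha,a)=\max\{\ell_\alpha,a\}
$$
for every closed exact Lagrangian submanifold $L\subset U^*N$.
\end{cor}

\begin{proof}
Put $b=\max\{\ell_\alpha,a\}$. Theorem~B shows that the capacity is at most $b$. For the converse we use the example of \cite{BPS}. Given $0<c<b$, choose $f$ as above with $f(0)=c$ and $f'>-b$, and move $L$ into the region where $f(|p|)=c$. If $b=\ell_\alpha$, there is no closed orbit in the class $\alpha$. If $b=a$, every such orbit has action $f(r)-rf'(r)<b(1-r)+br=a$.
\end{proof}

\subsection{Heavy subsets}\label{sec:heavy}

On a closed monotone symplectic manifold, let $c(F)$ be the spectral invariant of the Hamiltonian $F$ associated with the fundamental class. We use the following standard facts (see \cite{EP} and \cite[Section~3]{K}).
\begin{enumerate}
\item[$\bullet$] The function $c$ is monotone and $C^0$-continuous, and $c(F)\le\max F$.
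\item[$\bullet$] If $F$ is autonomous, then $c(kF)\le kc(F)$ for all integers $k>0$.
\item[$\bullet$] If the contractible closed orbits of $F$ are nondegenerate, then $c(F)$ is the action of one of them with respect to some capping disc.
\end{enumerate}
A compact set $A$ is {\bf heavy} if $\lim_{k\to\infty} c(kF)/k\ge\min_AF$ for all autonomous $F$. By the first two facts, $c(F)\ge\min_{[0,1]\times A}F$ then holds for all time-dependent $F$. The subtorus $\{p=0\}$ of a standard symplectic torus is heavy, and products of heavy sets are heavy \cite{EP}. Monotonicity of $M$ is assumed only in order to quote these results.

As in \cite{K}, we turn orbits of class $(0,e)$ into contractible ones by composing with a translation. The gain comes from a deformation which shifts the entire action spectrum.

\begin{proof}[Proof of Theorem~D]
Suppose that $H$ has no closed orbit in the class $(0,e)$. After an integral linear change of coordinates, $-e\cdot p=kp_1$ with $k>0$. Embed $\Omega$ in $\R^n/D\Z^n$ with $D$ large, and regard $H$ as a Hamiltonian on the closed manifold $M\times\T^n\times\R^n/D\Z^n$. Choose a compact interval $J$ on which $kp_1<R$, and whose interior contains all values of $p_1$ on the support of $H$. Put $K=\max H$.

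Choose functions $g_0,g_1$ of $p_1\in\R/D\Z$ as follows. Both equal $kp_1$ on $J$. They have the same critical points, namely one nondegenerate maximum and one nondegenerate minimum. On a closed neighbourhood $V$ of these two points, disjoint from $J$, we have $g_1=g_0+K$ and $g_0'$ is $C^1$-small. Finally, $\max g_0<R$. All this can be arranged by making the minimum of $g_0$ low enough.

Let $\chi(p_1)$ be supported in the interior of $V$ and equal to $1$ near the two critical points. Let $f$ be a Morse function of all the variables other than $p_1$. For small $\eps$ and $0\le s\le1$, put
$$
G^s=(1-s)g_0+sg_1+\eps\chi f,\qquad F^s_t=G^s+H_t\circ\tau_t^{-1},
$$
where $\tau_t$ is the translation $q\mapsto q-te$.

The regions $\{p_1\in J\}$ and $\{p_1\in V\}$ are invariant under the flow of $F^s$. In the first, the flow is $\tau_th_t$, where $h_t$ is the flow of $H$. By assumption it has no contractible closed orbit. Outside the two regions, $q_1$ moves with constant nonzero speed, so there is none there either. In the second region, $F^s=G^0+sK$ has a $C^1$-small Hamiltonian vector field. Its closed orbits are its finitely many critical points, and they are nondegenerate.

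Hence the continuous function $s\mapsto c(F^s)-sK$ takes its values in a countable set, and so it is constant. Since $c(F^1)\le\max F^1<R+K$, we get $c(F^0)<R$. But $F^0\ge R$ on the heavy set $A\times Z$, so $c(F^0)\ge R$. This is a contradiction.

For the last assertion, let $\psi$ be a compactly supported diffeomorphism of $\Omega$ and put $H(p)=e\cdot p-e\cdot\psi(p)$. Then $\nabla H\ne e$ everywhere, so there is no closed orbit in the class $(0,e)$. The value $H(0)=-e\cdot\psi(0)$ can be made arbitrarily close to $R$.
\end{proof}

\section{A discrete action functional}\label{sec:discrete}

This section constructs the finite-dimensional functions whose critical points we shall count. Throughout, $\alpha$ is nontrivial and Hamiltonians are extended by zero to $T^*N$.

\subsection{Preliminaries from critical point theory}

For a smooth function $F$ on a manifold $X$, write $F^a=\{F<a\}$ and $F^\infty=X$. Cohomology has coefficients in $\K$ or in a local system of $\K$-vector spaces on $X$.

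We call $F$ {\bf tame above $a_0$} if, for some complete Riemannian metric, every sequence with $|dF|\to0$ and $\liminf F>a_0$ has a convergent subsequence. If this holds without the condition on $\liminf F$, we call $F$ {\bf tame}. Tameness above $a_0$ implies the Palais--Smale condition above $a_0$. The usual deformation lemmas and Morse theory are therefore available there (see \cite{St}). It also implies that $F^b\subset X$ is a homotopy equivalence for large $b$.

\begin{lem}{\bf (Comparison)}\label{L:comp}
Let $F'\le F$ be tame above $a_0$, and let $a_0<a<b\le\infty$, where $a$ and $b$ are not critical values of either function. Suppose that $F$ and $F'$ have the same critical points with values in $(a,b)$, and coincide near these points. Then the restriction $H^*(F'^b,F'^a)\to H^*(F^b,F^a)$ is an isomorphism.
\end{lem}

\begin{proof}
We may assume that $b$ is finite. The critical points in question form a compact set. Add to both functions the same small function, supported near this set, so that these critical points become nondegenerate. The two pairs of sublevel sets do not change. By the exact sequence of a triple and the five lemma, we may subdivide $(a,b)$. For an interval without critical values, both groups vanish. For a small interval around a critical value, both groups restrict isomorphically to $H^*(D,\p D)$. Here $D$ is the union of the descending discs in Morse charts, which can be taken to be the same for $F$ and $F'$.
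\end{proof}

The next lemma is the classical Lusternik--Schnirelmann estimate. We recall the proof to show that local coefficients cause no difficulty.

\begin{lem}\label{L:LS}
Let $F$ be tame, and suppose that $a<b\le\infty$ are not critical values. Let $\theta\in H^*(F^b,F^a)$, and let $u_1,\dots,u_k$ be classes of positive degree on $X$ with $\theta\cup u_1\cup\dots\cup u_k\ne0$. If $F$ has finitely many critical points, it has at least $k+1$ critical values in $(a,b)$.
\end{lem}

\begin{proof}
Suppose that the critical values in $(a,b)$ are $c_1<\dots<c_r$ with $r\le k$, and put $c_{r+1}=b$. We show by induction that $w_i=\theta\cup u_1\cup\dots\cup u_i$ vanishes on $(F^s,F^a)$ for $a<s<c_{i+1}$. For $i=0$ the cohomology of this pair is zero.

Let $O\subset F^b$ be a disjoint union of open balls around the critical points on the level $c_i$. The class $u_i$ vanishes on $O$, and $w_{i-1}$ vanishes on $(F^{c_i-\eps},F^a)$. So $w_i$ vanishes on $(F^{c_i-\eps}\cup O,F^a)$. For small $\eps$, the pair $(F^{c_i+\eps},F^a)$ deforms into this pair, which completes the induction. Since $b$ is not a critical value, it follows that $w_r=0$. This is a contradiction.
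\end{proof}

\subsection{Generating functions for short times}

Fix an auxiliary Riemannian metric $|\cdot|$ on $N$, with Levi-Civita connection $\nabla$, and fix $\delta>0$ smaller than its injectivity radius. For points at distance at most $\delta$, put $v(q,q')=\exp_q^{-1}(q')$.

Call a smooth function $s$ on $T^*N$ {\bf admissible} if $|\p_ps|\le\delta/2$ everywhere. Associate to it the function
$$
S(z,q')=s(z)-p\big(v(q,q')\big),\qquad z=(q,p).
$$
The equation $\p_pS=0$ says that $q'=\exp_q(\p_ps(z))$. At such a point $dS=\xi\,dq-\xi'\,dq'$, where
\begin{equation}\label{eq:xi}
\xi=\nabla_qs-p\circ\nabla_qv,\qquad \xi'=p\circ d_{q'}v .
\end{equation}
We obtain two maps of $T^*N$ to itself,
$$
\varphi^-(z)=(q,\xi),\qquad\varphi^+(z)=(q',\xi').
$$
The linear map $d_{q'}v$ is invertible, and on the diagonal $d_{q'}v=-\nabla_qv=\mathrm{id}$. In particular $\varphi^\pm(z)=z$ whenever $ds(z)=0$.

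\begin{lem}\label{L:short}
Let $H$ be supported in $[0,1]\times\Sigma$, where $\Sigma\subset T^*N$ is compact. For every large $m$ there are admissible functions $s_j=s_j^H$, $0\le j<m$, supported in $\Sigma$, with the following properties.

\smallskip\noindent{\bf (i)} The associated maps $\varphi_j^\pm$ are diffeomorphisms equal to the identity outside $\Sigma$. The flow of $H$ from time $j/m$ to time $(j+1)/m$ takes $\varphi_j^-(z)$ to $\varphi_j^+(z)$. The action of this piece of trajectory is $S_j(z,q')$, where $q'=\exp_q(\p_ps_j(z))$.

\smallskip\noindent{\bf (ii)} If $G\le H$ and $m$ is large, then $s_j^G\le s_j^H$.

\smallskip\noindent{\bf (iii)} Suppose that $G=H$ on an open set $O$ which is invariant under both flows. Then the open set $(\varphi_j^-)^{-1}(O)$ is the same for $G$ and $H$, and $s_j^G=s_j^H$ on it.
\end{lem}

\begin{proof}
Consider the trajectory which starts at $x=(q,\xi)$ at time $j/m$. Let $(q',\xi')$ be its position at time $(j+1)/m$, and let $\Aa(x)$ be its action over this time interval. The first variation formula reads $d\Aa=\xi\,dq-\xi'\,dq'$. Define $p\in T_q^*N$ by $p\circ d_{q'}v=\xi'$, and put $z(x)=(q,p)$. The map $x\mapsto z(x)$ is the identity outside $\Sigma$, and it is $C^1$-close to the identity for large $m$. So it is a diffeomorphism.

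Write $\Phi(q,p,q')=p(v(q,q'))$ and define
$$
s_j(z(x))=\Aa(x)+\Phi(q,p,q').
$$
This function is supported in $\Sigma$. Since $\p_{q'}\Phi=\xi'$, we have in local coordinates
$$
ds_j=(\xi+\p_q\Phi)\,dq+v(q,q')\,dp .
$$
Thus $\p_ps_j=v(q,q')$, so $s_j$ is admissible for large $m$. Moreover $\p_qS_j=\xi$, $\p_{q'}S_j=-\xi'$ and $S_j=\Aa$ at the point $(z(x),q')$. This proves (i), and (iii) is immediate from the construction.

For (ii), take $m$ large enough for all the Hamiltonians $(1-\tau)G+\tau H$, $0\le\tau\le1$. Differentiate $s_j(z)$ with respect to $\tau$, keeping $z$ fixed. As $q$ does not move, the result is
$$
\int_{j/m}^{(j+1)/m}(H-G)\,dt-\xi'(\p_\tau q')+\p_{q'}\Phi(\p_\tau q'),
$$
where the integral is taken along the trajectory. The last two terms cancel, so the derivative is nonnegative.
\end{proof}

\subsection{Paths and loops}

From now on $m$ is even. Fix a smooth compactly supported function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\delta]$. Let $Q$ be the manifold of {\bf polygons} $(q_0,v_0,\dots,v_{m-1})$, where
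$$
v_j\in T_{q_j}N,\qquad q_{j+1}=\exp_{q_j}\big(\chi(|v_j|)v_j\big).
$$
Let $Y\to Q$ be the vector bundle with fibre $\bigoplus_{j<m}T^*_{q_j}N$, and write $z_j=(q_j,p_j)$. Parallel transport along the polygon identifies $Y$ with the total space of $(TN\oplus T^*N)^m\to N$, the base point being $q_0$. Since $m$ is even, the bundle $Y\to Q$ is orientable. We fix an orientation.

On the part of $Q$ where all $|v_j|<\delta$, the vertices $q_0,\dots,q_m$ can be used as coordinates. Let $Q_\alpha$ consist of the polygons in this part which are closed and represent $\alpha$. It is an open subset of $N^m$ and maps continuously to $\Lambda_\alpha$. Put $X=Y|_{Q_\alpha}$. Admissible functions $s_0,\dots,s_{m-1}$ determine the functions
$$
B=\sum_{j=0}^{m-1}\big(s_j(z_j)-p_j(v_j)\big)\ \text{ on }Y,\qquad F=B|_X .
$$

At a critical point of either function we have $v_j=\p_ps_j(z_j)$, so $|v_j|\le\delta/2$. Near such a point $B=\sum S_j(z_j,q_{j+1})$. Therefore the critical points of $F$ are given by the equations
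\begin{equation}\label{eq:crit}
\varphi_j^+(z_j)=\varphi_{j+1}^-(z_{j+1})
\end{equation}
for all $j\in\Z/m$. The critical points of $B$ are given by \eqref{eq:crit} for $0\le j\le m-2$, together with $\varphi_0^-(z_0)\in Z$ and $\varphi_{m-1}^+(z_{m-1})\in Z$. When $s_j=s_j^H$ we write $B_H$ and $F_H$.

Recall that a {\bf generating function quadratic at infinity} is a function on a vector bundle over $N$ with two properties. Its fibre derivative vanishes transversally, and it differs from a fibrewise nondegenerate quadratic form by a function with bounded fibre derivative (see \cite{V1,Th}). On the fibre-critical set, its derivative along $N$ traces out a Lagrangian, and its values form a primitive of $p\,dq$.

\begin{lem}\label{L:crit}
Let $m$ be large and let $h$ be the time-one map of $H$.

\smallskip\noindent{\bf (i)} The critical points of $F_H$ correspond bijectively to the closed orbits of $H$ in the class $\alpha$. The critical value equals the action, and nondegenerate orbits correspond to nondegenerate critical points.

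\smallskip\noindent{\bf (ii)} $B_H$ is a generating function quadratic at infinity for $h^{-1}(Z)$, with orientable negative bundle of rank $mn$. The primitive it defines at $x\in h^{-1}(Z)$ is the action of the trajectory starting at $x$.
\end{lem}

\begin{proof}
Use $x_j=\varphi_j^-(z_j)$ as variables. By Lemma~\ref{L:short}, equation \eqref{eq:crit} says that the flow takes $x_j$ to $x_{j+1}$. The value of the function is then the action of the resulting trajectory. For large $m$, the projection of this trajectory to $N$ is homotopic to the polygon. Linearizing the equations identifies the kernel of the Hessian of $F_H$ with $\ker(dh(x_0)-\mathrm{id})$. This proves (i).

Under parallel transport, $-\sum p_j(v_j)$ becomes a nondegenerate quadratic form with negative bundle isomorphic to $(TN)^m$. The term $s_j(z_j)$ is compactly supported in $p_j$ and depends on the $v_i$ only through $\chi(|v_i|)v_i$. So it has bounded differential. The fibre-critical equations over $q_0$ are the critical point equations of $B_H$ without the condition $x_0\in Z$. Their solutions are the trajectories ending on $Z$. The solutions of the linearized equations are likewise parametrized by a tangent space of $Z$. This space has dimension $n$, which gives transversality. Finally, the derivative of $B_H$ with respect to $q_0$ is the covector $x_0$.
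\end{proof}

\subsection{Bending at infinity}\label{sec:bend}

Fix $\ell>0$ and a compact set $\Sigma\subset U^*N$. By approximating $\|\cdot\|^*$, choose a positively homogeneous function $\nu$ on $T^*N$, smooth away from $Z$, such that $\nu\ge\|\cdot\|^*$ and $\nu<1$ on $\Sigma$. Choose numbers $r_i$ and $\mu$ with
$$
\max_\Sigma\nu<r_1<r_2<r_3<1,\qquad \kappa:=\mu r_3<\ell<\mu .
$$
Let $w$ be a smooth convex function with $w(r)=0$ for $r\le r_2$ and $w(r)=\mu r-\kappa$ for $r\ge1$. Convexity gives
\begin{equation}\label{eq:w}
w(r)\ge\max\{0,\mu r-\kappa\},\qquad rw'(r)-w(r)\le\kappa\qquad(r\ge0).
\end{equation}
Let $H$ be supported in $[0,1]\times\Sigma$. For large $m$, the functions
$$
\widehat s_j=s_j^H-\frac1m\,w\circ\nu
$$
are admissible. They define the {\bf bent} functions $\widehat B_H\le B_H$ and $\widehat F_H\le F_H$. At a point where no $z_j$ lies in $\Sigma$, homogeneity gives
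\begin{equation}\label{eq:euler}
\widehat F_H-\sum_jp_j\big(\p_{p_j}\widehat F_H\big)
=\frac1m\sum_j\big(\nu\,w'(\nu)-w(\nu)\big)(z_j)\le\kappa .
\end{equation}

\begin{lem}\label{L:tame}
The functions $B_H$, $\widehat B_H$ and $F_H$ are tame. The function $\widehat F_H$ is tame above $\kappa$.
\end{lem}

\begin{proof}
Choose a complete metric on the base $Q$ or $Q_\alpha$. On the total space, add to it the term $|\nabla p|^2/(1+|p|^2)$, where $p=(p_0,\dots,p_{m-1})$. The resulting metric is complete. Consider a sequence along which the differential of one of the four functions tends to zero. Let $s_j$ stand for $s_j^H$ or $\widehat s_j$, as appropriate. The vertical part of the differential gives
\begin{equation}\label{eq:vert}
(1+|p|)\,\big|\p_ps_j(z_j)-v_j\big|\longrightarrow0 .
\end{equation}
So the polygons eventually lie in the compact set where all $|v_j|\le3\delta/4$. On this set the horizontal derivative with respect to $q_j$ is
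$$
\nabla_qs_j(z_j)-p_j\circ\nabla_qv(q_j,q_{j+1})-p_{j-1}\circ d_{q'}v(q_{j-1},q_j),
$$
and it tends to zero. We have $|\nabla_qs_j|\le C(1+|p_j|)$, and the inverse of $d_{q'}v$ is bounded. Hence, with a different constant,
\begin{equation}\label{eq:growth}
|p_{j-1}|\le C(1+|p_j|).
\end{equation}
For $B_H$ and $\widehat B_H$, the derivative with respect to $q_m$ shows that $p_{m-1}\to0$. Then all $p_j$ are bounded by \eqref{eq:growth}, and a subsequence converges.

For $F_H$ and $\widehat F_H$, inequality \eqref{eq:growth} holds for all $j\in\Z/m$. So either a subsequence converges, or $|p_j|\to\infty$ for every $j$. Suppose the latter. For $F_H$, \eqref{eq:vert} gives $v_j\to0$ for all $j$. This is impossible, since the polygons are noncontractible. For $\widehat F_H$, \eqref{eq:euler} and \eqref{eq:vert} give $\limsup\widehat F_H\le\kappa$.
\end{proof}

\begin{lem}\label{L:bend}
Let $m$ be large. The restriction
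$$
H^*(Y,\widehat B_H^a)\to H^*(Y,B_H^a)
$$
is an isomorphism for every regular value $a$ of $B_H$. The restriction
$$
H^*(X,\widehat F_H^a)\to H^*(X,F_H^a)
$$
is an isomorphism for every regular value $a>\kappa$ of $F_H$.
\end{lem}

\begin{proof}
Put $W=\{\nu\le r_1\}$. The maps $\varphi_j^\pm$ of $s_j^H$ preserve $W$ and its complement, because they are diffeomorphisms supported in $\Sigma$. We claim that the same is true for the maps $\widehat\varphi_j^\pm$ of $\widehat s_j$. On $\{\nu<r_2\}$ they agree with $\varphi_j^\pm$. On $\{\nu\ge r_2\}$ we have $|\p_p\widehat s_j|\le C/m$ and $|\nabla_q\widehat s_j|\le C|p|/m$, with $C$ independent of $m$. By \eqref{eq:xi}, the ratio $\nu(\widehat\varphi_j^\pm(z))/\nu(z)$ tends to $1$ as $m\to\infty$, uniformly on that set. So it exceeds $r_1/r_2$ for large $m$, and the claim follows.

By \eqref{eq:crit}, at a critical point of any of the four functions either all $z_j$ lie in $W$ or none does. In the first case the bent and unbent functions agree near the point. The second case cannot occur for $B_H$ or $\widehat B_H$, since $Z\subset W$. It cannot occur for $F_H$, since all $v_j$ would vanish. For $\widehat F_H$, it gives a critical value at most $\kappa$, by \eqref{eq:euler}. Now apply Lemmas~\ref{L:tame} and~\ref{L:comp}.
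\end{proof}

\section{Counting the orbits}\label{sec:count}

It remains to produce a cohomology class at action level close to $c$ and to multiply it by classes from the loop space. The class is first found on the space of paths.

\subsection{A spectral estimate}

Let $B:Y\to\R$ be a generating function quadratic at infinity whose negative bundle is orientable of rank $d$. For large $T$ we have $H^d(Y,B^{-T};\K)\cong\K$. Viterbo's lowest min-max value \cite{V1} is
$$
\sigma(B)=\sup\big\{a>-T\ \big|\ H^d(Y,B^a;\K)\to H^d(Y,B^{-T};\K)\text{ is onto}\big\}.
$$
It is a critical value of $B$.

A {\bf brane} is a closed connected exact Lagrangian $L\subset T^*N$ together with a primitive $f$ of $p\,dq$ on $L$. We write $L+a$ for the brane with primitive $f+a$, and we equip $Z$ with the primitive $0$. If $H$ is compactly supported with time-one map $h$, let $H^*L$ be the brane $h^{-1}(L)$ with primitive $f\circ h+\Aa$. Here $\Aa(x)$ is the action of the trajectory starting at $x$.

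We quote the following result. It rests on the Floer-theoretic equivalence of $L$ with $Z$ \cite{FSS,Kr}, or on Guillermou's sheaf quantization \cite{Gu}. For the construction over an arbitrary field see \cite[Sections~4 and~5]{GV}. The properties are collected in \cite[Section~2.2]{AHV}, whose order of arguments we follow.

\begin{thm}\label{T:spec}
For every field $\K$, one can assign a real number $c_-(L_1,L_2)$ to each pair of branes in such a way that:
\begin{enumerate}
\item[(S1)] $c_-(L_1,L_3)\ge c_-(L_1,L_2)+c_-(L_2,L_3)$;
\item[(S2)] $c_-(L_1+a,L_2)=c_-(L_1,L_2)+a$;
\item[(S3)] $c_-(H^*L_1,H^*L_2)=c_-(L_1,L_2)$;
\item[(S4)] $c_-(L_1,Z)=\sigma(B)$ if $L_1$ is generated by a function $B$ as above.
\end{enumerate}
\end{thm}

\begin{lem}\label{L:spec}
For every closed connected exact Lagrangian $L\subset T^*N$ there is a constant $\Gamma\ge0$ with the following property. If $G$ is compactly supported and $G_t$ equals a constant $\beta(t)$ on a fixed neighbourhood of $L$, then for all large $m$
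$$
\sigma(B_G)\ge\int_0^1\beta(t)\,dt-\Gamma .
$$
\end{lem}

\begin{proof}
If $L=Z$, the only critical value of $B_G$ is $\int\beta$, by Lemma~\ref{L:crit}(ii). So we can take $\Gamma=0$, and Theorem~\ref{T:spec} is not needed. In general, choose a primitive on $L$. Then $G^*L=L+\int\beta$, and $B_G$ generates $G^*Z$. Hence
\begin{align*}
\sigma(B_G)=c_-(G^*Z,Z)&\ge c_-(G^*Z,G^*L)+c_-(G^*L,Z)\\
&=c_-(Z,L)+c_-(L,Z)+\int_0^1\beta(t)\,dt.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Replacing $L$ by a component, we may assume that it is connected. Choose a compact set $\Sigma\subset U^*N$ containing a neighbourhood of $L$ and the supports of all $H_t$. Fix $\nu$, $w$ and $\kappa<\ell<\mu$ as in Section~\ref{sec:bend}. All Hamiltonians below are supported in $[0,1]\times\Sigma$. The even integer $m$ is always chosen last, and sufficiently large.

Call a polygon {\bf short} if $\|v_j\|<\mu/m$ for all $j$. Since $-p_j(v_j)\le\nu(z_j)\|v_j\|$, it follows from \eqref{eq:w} that, for every Hamiltonian $G$,
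$$
\widehat B_G\le\mathrm{const}+\sum_j\nu(z_j)\Big(\|v_j\|-\frac\mu m\Big).
$$
Thus $\widehat B_G$ tends to $-\infty$ along the fibres over short polygons, uniformly over compact sets of such polygons. In particular, each sublevel set contains the complement of a large ball in each of these fibres.

We say that $G$ is {\bf essential at level $a$} if there is a class
$$
\theta\in H^{mn}(X,\widehat F_G^a;\K)
$$
which restricts to the orientation class on every fibre of $X$ over a short polygon, relative to the complement of a large ball. The property is preserved when $a$ decreases. By Lemma~\ref{L:short}(ii), it is also preserved when $G$ increases. The argument has five steps.

\medskip
\noindent{\bf Step~1.} {\it If $a<\sigma(B_G)$, then $G$ is essential at level $a$.}

\medskip
\noindent
We may assume that $a$ is a regular value of $B_G$. The function $\widehat B_G$ is bounded on the zero section of $Y\to Q$. So for large $T$, the Thom class of this bundle restricts to a class
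$$
\tau\in H^{mn}(Y,\widehat B_G^{-T};\K).
$$
This class gives the orientation class on each fibre over a short polygon. By the definition of $\sigma$, the map $H^{mn}(Y,B_G^a)\to H^{mn}(Y,B_G^{-T})$ is onto. By Lemma~\ref{L:bend}, the same holds with $\widehat B_G$ in place of $B_G$. Lift $\tau$ to $H^{mn}(Y,\widehat B_G^a)$ and restrict the lift to $X$.

\medskip
\noindent{\bf Step~2.} {\it For every $G$ and all large $T$, we have $H^*(X,F_G^{-T})=0$ with any local coefficients. Hence, for $a>-T$, the coboundary
\begin{equation}\label{eq:cobound}
H^{*-1}(F_G^a,F_G^{-T})\longrightarrow H^*(X,F_G^a)
\end{equation}
is an isomorphism.}

\medskip
\noindent
Since $\alpha$ is nontrivial, $F_0=-\sum p_j(v_j)$ is a nonzero linear function on each fibre of $X$. Its sublevel sets are bundles of open half-spaces, so $H^*(X,F_0^b)=0$ for every $b$. Let $C=\sup|F_G-F_0|$, and let $-T$ lie below all critical values of the tame function $F_G$. In the chain
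$$
F_G^{-T-2C}\subset F_0^{-T-C}\subset F_G^{-T},
$$
the composite inclusion is a homotopy equivalence. So the restriction $H^*(X,F_G^{-T})\to H^*(X,F_G^{-T-2C})$ is an isomorphism which factors through zero.

\medskip
\noindent{\bf Step~3.} {\it If $\kappa<a<c$, then $H$ is essential at level $a$ for all large $m$.}

\medskip
\noindent
Choose a smooth function $\beta$ with
$$
\beta(t)<\min_LH_t,\qquad c':=\int_0^1\beta(t)\,dt>a .
$$
By Weinstein's theorem, a neighbourhood $V\subset\Sigma$ of $L$ is symplectomorphic to $\{r<3\eps\}\subset T^*L$, where $r$ is the fibre norm of a Riemannian metric on $L$. We may assume that $H_t>\beta(t)$ on $V$. Because $L$ is exact, the Liouville forms of $T^*N$ and $T^*L$ differ on $V$ by an exact form.

Let $\Gamma$ be the constant of Lemma~\ref{L:spec}. Choose smooth concave functions $f_0\le f_1$ on $[0,\infty)$ such that
$$
f_0=0\ \text{ and }\ f_1=\Gamma\ \text{ near }0,\qquad f_0=f_1\ \text{ on }[\eps,\infty).
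$$
For instance, smooth the functions $\min\{0,l\}$ and $\min\{\Gamma,l\}$, where $l$ is a steeply decreasing affine function vanishing at $\eps/2$. Let $\rho:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2\eps]$, and supported in $[0,3\eps)$. For $i=0,1$, put
$$
G_i=\big(1-\rho(r)\big)H+\rho(r)\big(\beta(t)+f_i(r)\big)
$$
on $V$, and $G_i=H$ elsewhere. Then $G_0\le H$ and $G_0\le G_1$. It suffices to show that $G_0$ is essential at level $a$. Increasing $a$ slightly, we may assume that $a$ is still less than $c'$ and is a regular value of $F_{G_0}$ and $F_{G_1}$.

Near $L$ we have $G_1=\beta+\Gamma$. So $\sigma(B_{G_1})\ge c'>a$ by Lemma~\ref{L:spec}, and $G_1$ is essential at level $a$ by Step~1. We now transfer this property to $G_0$.

Both flows preserve $r$ on $\{r<2\eps\}$. A closed orbit of $G_i$ in $D=\{r\le\eps\}$ has action
$$
c'+f_i(r)-rf_i'(r)\ge c'+f_i(0)>a,
$$
by concavity. The complement of $D$ is open and invariant, and $G_0=G_1$ there. By Lemmas~\ref{L:short} and~\ref{L:crit}, the functions $F_{G_0}\le F_{G_1}$ therefore have the same critical points below the level $a$, and coincide near them. Lemma~\ref{L:comp} on the interval $(-T,a)$, combined with \eqref{eq:cobound}, shows that
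$$
H^*(X,F_{G_0}^a)\longrightarrow H^*(X,F_{G_1}^a)
$$
is an isomorphism. Since $a>\kappa$, Lemma~\ref{L:bend} gives the same conclusion for the bent functions. So the class $\theta$ for $G_1$ lifts to $H^{mn}(X,\widehat F_{G_0}^a)$. The lift has the same restrictions to the fibres over short polygons. Hence $G_0$ is essential at level $a$.

\medskip
\noindent{\bf Step~4.} {\it Let $\gamma:P\to\Lambda_\alpha$ be a $\mu$-short family. Suppose that $a\in(\kappa,c)$ is not the action of a closed orbit of $H$ in the class $\alpha$. For large $m$ and $T$ there are classes
$$
\theta_+\in H^*(X,F_H^a;\K),\qquad\theta_-\in H^*(F_H^a,F_H^{-T};\K)
$$
such that $\theta_\pm\cup u\ne0$ for every class $u$ on $\Lambda_\alpha$ with $\gamma^*u\ne0$.}

\medskip
\noindent
Here $u$ may have local coefficients, and it is pulled back along $X\to Q_\alpha\to\Lambda_\alpha$.

Reparametrize each loop of the family proportionally to $\int(\|\dot\gamma\|+\eta)\,dt$, with $\eta>0$ small. This gives a homotopic family, still continuous in the $C^1$-topology, in which all speeds are at most some $\mu'<\mu$. Sampling at the times $j/m$ defines a map $\iota:P\to Q_\alpha$. As $m\to\infty$, the differences $mv_j-\dot\gamma(j/m)$ tend to zero uniformly. So for large $m$ all the polygons in $\iota(P)$ are short, and the composite $P\to Q_\alpha\to\Lambda_\alpha$ is homotopic to $\gamma$.

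Let $E=\iota^*X$, and let $E_0\subset E$ be the complement of a large disc bundle. We have a map of pairs $(E,E_0)\to(X,\widehat F_H^a)$. The class $\theta$ from Step~3 pulls back to a class which gives the orientation of every fibre. That is, it pulls back to the Thom class of $E$. By the Thom isomorphism, $\theta\cup u\ne0$ whenever $\gamma^*u\ne0$.

Let $\theta_+$ be the image of $\theta$ under the isomorphism of Lemma~\ref{L:bend}, and let $\theta_-$ be the preimage of $\theta_+$ under \eqref{eq:cobound}. Both maps are isomorphisms for all local coefficients, and they commute up to sign with multiplication by $u$. So $\theta_\pm$ have the required property.

\medskip
\noindent{\bf Step~5.} {\it Conclusion.}

\medskip
\noindent
The closed orbits of $H$ in the class $\alpha$ lie in $\Sigma$, so they form a compact set. By Lemma~\ref{L:crit} and Sard's theorem, their actions form a compact set of measure zero. Step~4 with $u=1$ shows that $H^*(X,F_H^a)\ne0$. So there is an orbit with action greater than $a$, for values of $a$ arbitrarily close to $c$. By compactness, there is an orbit with action at least $c$.

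Suppose that the number of orbits is finite, and let $k\le\cl(\alpha,\ell)$. Choose a $\mu$-short family $\gamma$ and classes $u_i$ of positive degree with $\gamma^*(u_1\cup\dots\cup u_k)\ne0$. First take $a\in(\kappa,c)$ such that no orbit has action in $[a,c)$. Lemma~\ref{L:LS}, applied to $\theta_+$, gives $k+1$ action values in $[c,\infty)$. Next take $a\in(\kappa,\ell)$ which is not an action value. Lemma~\ref{L:LS}, applied to $\theta_-$, gives $k+1$ action values less than $\ell$. This proves (ii). Since $\ell\le c$, the two sets of values are disjoint, and (i) follows.

Finally, suppose that the orbits are nondegenerate. Then they are finite in number and $F_H$ is a Morse function. By Step~4, both $H^*(X,F_H^a;\K)$ and $H^*(F_H^a,F_H^{-T};\K)$ have dimension at least the rank of $\gamma^*$. The Morse inequalities, with the same two choices of $a$, give (iii). \qed

\begin{rem}
The Lagrangian $L$ enters only through Step~3. By Step~1 and Lemma~\ref{L:crit}(ii), the conclusions of Theorem~\ref{T:main} also hold if, in place of the hypothesis on $L$, every time-one trajectory of $H$ from $Z$ to $Z$ has action at least $c$. This version makes no pointwise assumption on the values of $H$.
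\end{rem}

\end{document}
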